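\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}

\title{Does the Arrow of Time in Quantum Cosmology\\ need an Initial Condition?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I determine how the entanglement entropy of exact solutions of the
Wheeler--DeWitt equation behaves at small and large scale factor $a=e^\alpha$,
for a Friedmann universe with finitely many fields and polynomial potentials.
No wave packet satisfies the unentangled boundary condition proposed by Zeh and
Kiefer: towards the Big Bang the entropy diverges in proportion to
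$\ln|\alpha|$. For a positive cosmological constant and light fields, however,
the condition is not needed. The entropy of a single field is
$\gamma\ln a+o(\ln a)$ for \emph{every} wave packet, with a rate $\gamma$
computed from the potential alone. For a light inflaton coupled to other modes
only through gravity, I prove a Second Law for the effective number of Schmidt
terms. I also find the exact rate in the two-field model of Kiefer, Chataignier
and Tyagi. Neither a Born--Oppenheimer ansatz nor weak coupling is assumed.
\end{abstract}

\section{Introduction}

Reversible laws do not by themselves tell us in which direction entropy grows.
The usual remedy is to postulate a special state at one end of time. Quantum
cosmology offers a natural place for such a postulate, because the
Wheeler--DeWitt equation is hyperbolic in $\alpha=\ln a$ and its potential
vanishes for $\alpha\to-\infty$. Following Zeh \cite{Zeh}, Kiefer
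\cite{Kiefer} has proposed the boundary condition
\begin{equation}\label{product}
\Psi\longrightarrow\psi_0(\alpha)\prod_i\psi_i(x_i),\qquad\alpha\to-\infty ,
\end{equation}
where the $x_i$ are fields and multipoles. He argues that entanglement then
increases with the size of the Universe and supplies the master arrow of time.

Similar conditions appear in \cite{BHY15,AC}. The assumptions behind the
argument are examined in \cite{HT}, and an arrow within semiclassical branches
is discussed in \cite{Nayeri}. The closest quantitative work that I know is by
Kiefer, Chataignier and Tyagi \cite{KCT}. They start two coupled fields in a
product state at small $a$ and find an increasing linear entropy at lowest
order. They call this result tentative, since it depends on an unverified
perturbation expansion, on the chosen state, and on the inner product.

Here I keep their inner product but treat exact solutions and arbitrary wave
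packets. It turns out that (\ref{product}) is impossible for such solutions,
and that its intended consequence holds for large universes without it.

Several ideas that I use have earlier sources. Decoherence by multipoles goes
back to \cite{Zeh86,CK87}. That growing phases of the wave function decohere
inflationary perturbations was shown perturbatively in \cite{Nelson,STW}. The
large-volume expansion of the Hamilton--Jacobi equation is due to
\cite{PSS,dBVV}, and asymptotic Wheeler--DeWitt solutions consisting of a
universal phase times a function of rescaled fields were constructed formally
in \cite{Raju}. State-independent entropy rates are known for quadratic
Schr\"odinger Hamiltonians \cite{BHY18,DH}. What I add is a proof that every
wave packet reaches the asymptotic form, and the entropy laws at both ends of
the $\alpha$-axis.

The next section introduces the measures of entanglement. I then describe the
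model and its solutions at large $a$. The last section contains the results on
the arrow of time. All proofs are in the Appendix.

\section{Entropy and Entanglement}

Divide the coordinates of $x\in\R^N$, $N\ge2$, into two non-empty groups,
relevant ones $x_A$ and unobserved ones $x_B$, and put $d=\min(|A|,|B|)$. A
function $\psi\in L^2(\R^N)$ is the kernel of an operator from $L^2(dx_B)$ to
$L^2(dx_A)$. Its rank is the Schmidt rank, its operator norm is written
$\|\psi\|_\op$, and its squared singular values are $p_1\ge p_2\ge\dots$. Plain
norms are $L^2$ norms. For $\|\psi\|=1$ define
\begin{equation}
S=-\sum_kp_k\ln p_k,\qquad F(k)=\sum_{i\le k}p_i,\qquad
K_\eps=\min\{k:F(k)\ge1-\eps\}.
\end{equation}
Thus $S$ is the entanglement entropy, and $K_\eps$, $0<\eps<1$, counts the
Schmidt terms needed to carry the weight $1-\eps$. The number $p_1$ is the
largest squared overlap of $\psi$ with a product state.

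For a family of states I write $K_\eps\lesssim L$ if, for each $\eps$,
eventually $K_\eps\le C_\eps L$, and use $\gtrsim$ and $\asymp$ accordingly.
The quantity $F(k)^{1/2}$ is the maximum of $\|(\Pi\otimes1)\psi\|$ over
projectors $\Pi$ of rank $k$. It is therefore a norm of $\psi$, bounded both by
$\|\psi\|$ and by $\sqrt k\,\|\psi\|_\op$. Two criteria follow at once.
\begin{itemize}
\item[(U)] If, for each $\eps$, $\psi$ is eventually within $\eps$ of a
function of Schmidt rank at most $C_\eps L$, then $K_\eps\lesssim L$.
\item[(L)] If, for each $\eps$, $\psi$ is eventually within $\eps$ of a
function $u$ with $\|u\|_\op^2\le C_\eps/L$, then $K_\eps\gtrsim L$.
\end{itemize}
Both hypotheses are preserved under finite sums, so superposed branches can be
treated separately. The following lemma converts these counts into entropies.

\begin{lemma}\label{entropy}
Let $\psi_\tau$ be unit vectors with
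$\|x\psi_\tau\|+\|\nabla\psi_\tau\|\le e^{C\tau}$, $\tau\to\infty$. Let $K$ be
the random integer with distribution $p_k$. Then $\tau^{-1}\ln K$ is uniformly
integrable and $S=\mathbb E\ln K+o(\tau)$. In particular,
$K_\eps\gtrsim e^{\gamma\tau}$ implies $\liminf S/\tau\ge\gamma$, and
$K_\eps\lesssim e^{\gamma\tau}$ implies $\limsup S/\tau\le\gamma$.
\end{lemma}

In all cases below, the entanglement is produced by a rapidly varying phase.

\begin{lemma}\label{osc}
Let $u=e^{i\Phi_\lambda}b_\lambda$, $\lambda\ge1$, with $\Phi_\lambda$ real and
smooth on an open set $\Omega$. Suppose that $b_\lambda$ and the matrix
$H_\lambda=\lambda^{-1}\nabla_A\nabla_B\Phi_\lambda$ are bounded in
$C^\infty(\Omega)$, and that $b_\lambda$ is supported in a fixed compact subset
of $\Omega$.
\begin{itemize}
\item[(a)] For $0<\eps<1$, $u$ is within $\eps$ of a function supported in
$\Omega$ with Schmidt rank at most $C(\lambda/\eps)^d$.
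\item[(b)] If the $r$-th singular value of $H_\lambda$ is bounded below by a
positive constant on $\Omega$, then $\|u\|_\op\le C\lambda^{-r/2}$.
\end{itemize}
\end{lemma}

\section{Quantum Geometrodynamics}

After a rescaling of the fields, the Wheeler--DeWitt equation of
\cite{Kiefer,KCT} takes the form
\begin{equation}\label{wdw}
\mathcal L\Psi:=\Psi''-\nabla^2\Psi+V\Psi=0,\qquad V=a^6P+a^4U ,
\end{equation}
where a prime means $\partial/\partial\alpha$. The term $P$ contains the
cosmological constant and the scalar potentials, and $U$ contains spatial
curvature and gradient energies. Throughout, $P$ and $U$ are real polynomials
in $x$ that are bounded below. I call the model \emph{additive} if both are
sums of functions of one variable and $V$ depends on every variable. This is
the case written down in \cite{Kiefer}, in which the modes interact only
through gravity.

A \emph{wave packet} is a non-zero smooth solution for which $\Psi$, $\Psi'$
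and $\nabla\Psi$, multiplied by any power of $|x|$, are square integrable at
one value of $\alpha$. By the weighted energy inequality this then holds at all
$\alpha$. Any non-zero Schwartz data give a wave packet; they need not be
narrow, semiclassical, or of positive frequency. As in \cite{KCT}, $S(\alpha)$
and $K_\eps(\alpha)$ refer to $\Psi(\alpha,\cdot)/\|\Psi(\alpha,\cdot)\|$.

For large universes I assume a positive cosmological constant and light fields.
Write $x=(\phi,y)$, with $n\ge0$ massive coordinates $\phi_j=x_j$ and $N-n$
massless ones, such as gravitational waves.
\begin{itemize}
\item[(H)] $P=1+\sum_jm_j^2\phi_j^2+\dots$ is a polynomial in
$\phi_1^2,\dots,\phi_n^2$ with non-negative coefficients and $0<m_j<3/2$. The
polynomial $U$ is even in each $\phi_j$, and $V$ is not independent of $x$.
\end{itemize}
A shift of $\alpha$ has been used to set $P(0)=1$, which makes $m_j$ the mass
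in units of the asymptotic Hubble rate. Put
\begin{equation}
\Delta_j=\tfrac32-\sqrt{\tfrac94-m_j^2}\quad(j\le n),\qquad
\Delta_j=0\quad(j>n),\qquad D=\operatorname{diag}(\Delta_j),\qquad z=a^Dx .
\end{equation}
A finite algebraic recursion, given in Appendix~\ref{phase}, produces real
polynomials $\Theta_\sigma$ such that the finite sum
\begin{equation}\label{Theta}
\Theta=\tfrac13a^3+\sum_{0<\sigma<3}a^{3-\sigma}\Theta_\sigma(z)
+\alpha\,\Theta_3(z)
\end{equation}
satisfies, for some $c>0$,
\begin{equation}\label{residual}
\partial_\alpha\Theta|_x-\sqrt{|\nabla_x\Theta|^2+V}=O(a^{-c}),
\end{equation}
locally uniformly in $z$ together with all $z$-derivatives. This one phase
governs all wave packets.

\begin{theorem}\label{complete}
Assume (H). For every wave packet there are $f_\pm\in L^2(\R^N)$, not both
zero, such that in $L^2(dz)$
\begin{equation}\label{asym}
a^{(3-\tr D)/2}\,\Psi(\alpha,a^{-D}z)
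=e^{i\Theta}f_+(z)+e^{-i\Theta}f_-(z)+o(1),\qquad\alpha\to+\infty .
\end{equation}
Moreover $a^3\|\Psi\|^2\to\|f_+\|^2+\|f_-\|^2$.
\end{theorem}

\section{Arrow of Time without a Boundary Condition}

I begin at the Big Bang. The potential disappears there, but the remaining wave
equation propagates a mode of momentum $\xi$ with the frequency
$(|\xi_A|^2+|\xi_B|^2)^{1/2}$. This is not a sum of one term for $A$ and one
for $B$, and it acts over an infinite range of $\alpha$.

\begin{theorem}\label{bang}
For every wave packet and every division into $A$ and $B$, one has $p_1\to0$ as
$\alpha\to-\infty$. The limit $I_0=\lim_{\alpha\to-\infty}\int\Psi'\,dx$
exists, and
\begin{equation}
\lim_{\alpha\to-\infty}\frac{S(\alpha)}{\ln|\alpha|}=
\begin{cases}1/2&\text{if $N=2$ and $I_0\ne0$,}\\ 1&\text{otherwise.}\end{cases}
\end{equation}
Hypothesis (H) is not required.
\end{theorem}

A normalized wave packet thus becomes orthogonal to all product states, even if
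their factors may depend on $\alpha$. One could read (\ref{product}) pointwise,
with non-normalizable factors, but it would then not make the entropy of a wave
packet small. One can also prescribe product data at a finite $\alpha_0$. The
entropy then has a minimum there, much as in the two-sided scenario of
\cite{BKM}.

Now consider large universes. Let $\sigma_*$ be the smallest $\sigma<3$ for
which $\nabla_A\nabla_B\Theta_\sigma$ does not vanish identically, let $r\ge1$
be the maximal rank of this matrix, and put $\gamma=3-\sigma_*$. If there is no
such $\sigma$, put $\gamma=r=0$. These numbers depend only on $V$ and on the
division.

\begin{theorem}\label{arrow}
Assume (H). For every wave packet,
\begin{equation}\label{rates}
r\gamma\le\liminf_{\alpha\to+\infty}\frac{S}{\alpha}
\le\limsup_{\alpha\to+\infty}\frac{S}{\alpha}\le d\gamma .
\end{equation}
If $\gamma>0$, then also $a^{r\gamma}\lesssim K_\eps\lesssim a^{d\gamma}$. In
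particular, $S=\gamma\ln a+o(\ln a)$ when $A$ is a single field. In an additive
model,
\begin{equation}\label{gamma}
\gamma=\max(0,\,3-\sigma_A-\sigma_B),
\end{equation}
where $\sigma_A=\min_{j\in A}\sigma_j$ and $\sigma_B=\min_{j\in B}\sigma_j$,
with $\sigma_j=2\Delta_j$ for a massive field and $\sigma_j=2$ for a massless
one.
\end{theorem}

Formula (\ref{gamma}) has a simple meaning. The energy density of mode $j$
decays like $a^{-\sigma_j}$. Gravity couples two such densities over the volume
$a^3$, and entanglement grows as a power of $a$ when the volume outweighs the
dilution.

Take, for instance, the situation envisaged in \cite{Kiefer}, in which $A$ is a
homogeneous inflaton of mass $m$ and exponent $\Delta$. Then
\begin{equation}
\frac{S}{\ln a}\longrightarrow
\begin{cases}
1-2\Delta&\text{if $B$ consists of gravitational waves and $m^2<5/4$,}\\
3-4\Delta&\text{if $B$ consists of multipoles of the inflaton and $m^2<27/16$.}
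\end{cases}
\end{equation}
In this situation one can go beyond the rate and prove an actual increase.

\begin{theorem}\label{second}
Assume (H). Let the model be additive, let $A$ be one massive field, and let
$\gamma>0$. For every wave packet and every $\eps\in(0,1)$ there is a real
constant $c_\eps$ with
\begin{equation}
\ln K_\eps(\alpha)=\gamma\alpha+c_\eps+o(1),\qquad\alpha\to+\infty .
\end{equation}
Hence, for every $\delta>0$ and all sufficiently large $\alpha$, one has
$K_\eps(\tilde\alpha)>K_\eps(\alpha)$ whenever $\tilde\alpha\ge\alpha+\delta$.
\end{theorem}

This is a Second Law for the counting entropy $\ln K_\eps$, valid at any fixed
resolution in the number of e-folds. The state determines only the constant
$c_\eps$ and how soon the law sets in. The reversibility objection does not
apply, because complex conjugation exchanges the two branches in (\ref{asym})
but leaves the entropy at given $a$ unchanged.

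The model of \cite{KCT} has $N=2$, $U=0$ and, in the present units,
\begin{equation}\label{toy}
P=1+m^2(x_A^2+x_B^2)+g\,x_Ax_B .
\end{equation}
Here the division into $A$ and $B$ is not aligned with the mass eigenfields,
and the rate is different.

\begin{theorem}\label{twofield}
In the model (\ref{toy}), let $g\ne0$ and $0<m^2\pm g/2<9/4$. Put
$\nu_\pm=(9/4-m^2\mp g/2)^{1/2}$. For every wave packet, as $\alpha\to+\infty$,
\begin{equation}
K_\eps\asymp a^{\nu_++\nu_-},\qquad S=(\nu_++\nu_-)\ln a+o(\ln a).
\end{equation}
\end{theorem}

The asymmetry of the potential, on which the proposal of \cite{Zeh,Kiefer}
rests, is therefore visible in every wave packet of these models: when the rate
is positive, the entropy is logarithmic in $|\alpha|$ at one end and linear in
$\alpha$ at the other.

The results have definite limits. They concern finitely many modes, the $L^2$
product at fixed $a$, and polynomial potentials, which excludes the exponential
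walls of Bianchi~IX. Heavy fields and a non-positive cosmological constant are
covered only by Theorem~\ref{bang}. I make no claim about the sign of
$dS/d\alpha$ at each point, nor about the relation between $S$ and
thermodynamic entropy. In particular, the theorems do not explain the
smoothness of the early Universe.

\appendix
\section{Proofs}

Below, $C$ and $c$ are positive constants that may change from line to line.
Energy identities are derived for compactly supported data and extended by
approximation. Solutions of (\ref{wdw}) propagate with speed at most one, and
the Wronskian $\langle\Phi,\Psi'\rangle-\langle\Phi',\Psi\rangle$ of two wave
packets is constant.

\subsection{Schmidt spectra}

\begin{proof}[Proof of Lemma~\ref{entropy}]
The $k$-th eigenvalue of $-\nabla_A^2+|x_A|^2$ is at least $ck^{1/|A|}$. Among
density matrices with a given spectrum, the energy is least when decreasing
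weights occupy increasing levels. Thus $\mathbb EK^{1/|A|}\le Ce^{C\tau}$, and
Markov's inequality gives
$\Pr(\ln K>s\tau)\le Ce^{(C-s/|A|)\tau}$. This proves uniform integrability.
Next, $p_k\le1/k$, and the relative entropy of $p_k$ with respect to
$k^{-1-\delta}/\zeta(1+\delta)$ is non-negative. Hence
\[
\mathbb E\ln K\le S\le(1+\delta)\,\mathbb E\ln K+\ln\zeta(1+\delta).
\]
Divide by $\tau$, let $\tau\to\infty$, and then let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{osc}]
A finite partition of unity reduces the problem to a small box, centred at the
origin say. Subtracting
$\Phi_\lambda(x_A,0)+\Phi_\lambda(0,x_B)-\Phi_\lambda(0,0)$ from the phase
amounts to separate unitaries on $A$ and $B$, and makes
$\lambda^{-1}\Phi_\lambda$ bounded in $C^\infty$. Then
$\|\nabla u\|\le C\lambda$. Expand $u$ on the box in a Fourier series in the
smaller group of variables and keep the frequencies up to $C\lambda/\eps$. This
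proves (a).

If the box is small enough, some $r\times r$ block of $H_\lambda$ is uniformly
invertible and nearly constant on it. Freeze all other variables. H\"ormander's
estimate \cite{Hor} states that an operator on $L^2(\R^r)$ with kernel
$e^{i\lambda\varphi}b$, where $b\in C_c^\infty$ and $\varphi$ has non-degenerate
mixed Hessian, has norm $O(\lambda^{-r/2})$. The bound is uniform under our
hypotheses. The frozen variables range over a bounded set, so the
Cauchy--Schwarz inequality gives (b).
\end{proof}

\subsection{Small universes: proof of Theorem~\ref{bang}}

Put $t=-\alpha\ge0$. Choose $\kappa\ge0$ with $P,U\ge-\kappa$. Then
$V_+=V+\kappa(a^6+a^4)$ is non-negative and non-increasing in $t$. The weight
$\omega=(1+(|x|-t)_+)^{2k}$ satisfies $\partial_t\omega+|\nabla\omega|\le0$.
With
\[
I^2=\int\omega\,(|\partial_t\Psi|^2+|\nabla\Psi|^2+V_+|\Psi|^2),\qquad
H^2=\int\omega|\Psi|^2,
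\]
the energy identity gives $\dot I\le2\kappa e^{-4t}H$ and $\dot H\le I$. By
Gronwall's inequality, $I$ is bounded and $H=O(1+t)$. All weighted norms of
$\Psi$ and $\nabla\Psi$ therefore grow at most polynomially, and $J=-V\Psi$
obeys $\|(1+|x|)^kJ\|\le C_ke^{-3t}$ for all $k$.

The Fourier transform acts separately on $A$ and $B$, so it preserves the
$p_k$. Duhamel's formula gives
\begin{equation}\label{free}
\hat\Psi=g_0\cos t|\xi|+g_1\frac{\sin t|\xi|}{|\xi|}
-\int_t^\infty\frac{\sin((t-s)|\xi|)}{|\xi|}\hat J(s)\,ds ,
\end{equation}
where
\[
g_0=\hat\Psi(0)-\int_0^\infty\frac{\sin s|\xi|}{|\xi|}\hat J\,ds,\qquad
g_1=\partial_t\hat\Psi(0)+\int_0^\infty\cos(s|\xi|)\,\hat J\,ds .
\]
Both functions lie in $L^2$, $g_1$ is Lipschitz, and $g_1(0)=-I_0$. The last
term of (\ref{free}) and its $t$-derivative are $O(e^{-3t})$ in $L^2$. If
$g_0=g_1=0$, the Wronskian of $\Psi$ with every wave packet would tend to zero,
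forcing $\Psi=0$. So $(g_0,g_1)\ne0$.

\emph{First case: $N\ge3$ or $I_0=0$.} Now $g_1/|\xi|\in L^2$, so
$\hat\Psi=e^{it|\xi|}g_++e^{-it|\xi|}g_-+o(1)$ with $g_\pm\in L^2$. By the
Riemann--Lebesgue lemma, $\|\Psi\|^2\to\|g_+\|^2+\|g_-\|^2>0$. The mixed
Hessian of $|\xi|$ is $-\xi_A\xi_B^{T}/|\xi|^3$. Approximate $g_\pm$ by smooth
functions with compact support in $\{\xi_A\ne0,\ \xi_B\ne0\}$.
Lemma~\ref{osc}(b) and (L) give $K_\eps\gtrsim t$.

For the upper bound, use polar coordinates in $\xi_A$ and in $\xi_B$.
Approximate $g_\pm$ by finite sums of terms
$b(|\xi_A|,|\xi_B|)\,Y_A\,Y_B$, where $b\in C_c^\infty((0,\infty)^2)$ and
$Y_A,Y_B$ depend on the respective angles. The phase depends only on the two
radii, so Lemma~\ref{osc}(a) with $d=1$ and (U) give $K_\eps\lesssim t$.
Lemma~\ref{entropy} with $\tau=\ln t$ yields $S/\ln t\to1$.

\emph{Second case: $N=2$ and $I_0\ne0$.} Up to a term bounded in $L^2$,
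$\hat\Psi/g_1(0)$ equals $1_{|\xi|<1}\sin(t|\xi|)/|\xi|$. The squared norm of
this function is $\pi\ln t+O(1)$. For $0<\theta<1$, the disc
$|\xi|<t^{\theta-1}$ carries the fraction $\theta+o(1)$ of it.

Take a smooth radial dyadic partition $\sum_j\chi(2^j\xi)=1$, and a smooth
angular cutoff $\vartheta$ that vanishes near the axes and has
$\|1-\vartheta\|_{L^2(S^1)}\le\eps$. Up to an error $O(\eps\sqrt{\ln t}+1)$,
our function is
\[
\sum_{0\le j\le\log_2t}u_j,\qquad
u_j=\chi(2^j\xi)\,\vartheta\,\frac{\sin t|\xi|}{|\xi|}.
\]
A unitary dilation turns $u_j$ into
$\chi\vartheta\sin(\lambda_j|\xi|)/|\xi|$, with $\lambda_j=2^{-j}t$. By
Lemma~\ref{osc}, $\|u_j\|_\op\le C_\eps\lambda_j^{-1/2}$, and $u_j$ is within
$1/\ln t$ of a function of rank at most $C_\eps\lambda_j\ln t$.

Fix $0<\theta_1<\theta<\theta_2<1$. The sum over $\lambda_j\le t^{\theta_1}$ is
within $O(1)$ of a function of rank $o(t^\theta)$. Its overlap with $\hat\Psi$
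shows that $\liminf F(t^\theta)^{1/2}\ge\sqrt{\theta_1}-O(\eps)$. The sum over
$\lambda_j>t^{\theta_2}$ has operator norm $O(t^{-\theta_2/2})$, so the
triangle inequality gives
$\limsup F(t^\theta)^{1/2}\le\sqrt{\theta_2}+O(\eps)$. Hence
$F(t^\theta)\to\theta$. Thus $\ln K/\ln t$ tends in distribution to the uniform
law on $[0,1]$, and Lemma~\ref{entropy} gives $S/\ln t\to1/2$.

In both cases these bounds imply $p_1=F(1)\to0$. \qed

\subsection{The phase}\label{phase}

Write $\Theta=a^3(\frac13+T)$ and $T=\frac12\sum_j\Delta_j\phi_j^2+T_1$. Since
$\Delta_j(3-\Delta_j)=m_j^2$, the equation
$(\partial_\alpha\Theta)^2-|\nabla\Theta|^2=V$ becomes
\begin{equation}\label{rec}
2(3+\partial_\alpha-Dx\cdot\nabla)T_1
=P-1-\sum_jm_j^2\phi_j^2+a^{-2}U+|\nabla T_1|^2-\big((3+\partial_\alpha)T\big)^2 .
\end{equation}
Give the monomial $a^{-2k}x^\mu=a^{-\sigma}z^\mu$ the weight
$\sigma=2k+\sum_j\mu_j\Delta_j$. The weights form a discrete set. Admit in
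$T_1$ those monomials that are even in each $\phi_j$ and either have $k\ge1$ or
are independent of $y$ and of degree at least four. The right-hand side of
(\ref{rec}) then consists of admissible monomials too.

Its part of weight $\sigma$ involves only terms of $T$ of lower weight. Indeed,
all weights are positive and add in products, with one exception: the product
of two $\phi_j$-derivatives has weight $\sigma'+\sigma''-2\Delta_j$. But an
admissible monomial containing $\phi_j$ has weight greater than $2\Delta_j$, so
this too exceeds both $\sigma'$ and $\sigma''$.

The left-hand side multiplies a monomial of weight $\sigma$ by $2(3-\sigma)$.
We can therefore solve (\ref{rec}) in order of increasing weight, dividing by
$2(3-\sigma)$ for $\sigma<3$ and multiplying by $\alpha/2$ for $\sigma=3$. We
stop there. The residual has only weights greater than $3$, with coefficients
polynomial in $\alpha$. This proves (\ref{Theta}) and (\ref{residual}).

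In an additive model, induction on the weight shows that a monomial of $T$ has
weight at least $\sum\sigma_j$, summed over the variables it contains. A
monomial that mixes $A$ and $B$ thus has weight at least $\sigma_A+\sigma_B$.
In the case of equality it contains just two variables, $x_i$ and $x_j$.

Such a monomial cannot come from $|\partial_kT_1|^2$. For massless $k$, both
factors contain $x_k$ and their weights add, so $\sigma_k$ is counted twice.
For massive $k$, evenness forces $k\in\{i,j\}$; one factor then has weight at
least $\sigma_i+\sigma_j$, and the other more than $\sigma_k$. So the monomial
comes from the last term of (\ref{rec}), as a product of leading one-variable
terms. These are $\frac12\Delta_j\phi_j^2$ and $\frac12a^{-2}U_j(y_j)$, where
$U_j$ is the corresponding summand of $U$, normalized by $U_j(0)=0$. If
$\sigma_A+\sigma_B<3$, the leading mixed part of $\Theta$ is consequently
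\begin{equation}\label{mixed}
-\frac{a^{3-\sigma_A-\sigma_B}}{3-\sigma_A-\sigma_B}\,
\mathcal E_A(z_A)\,\mathcal E_B(z_B).
\end{equation}
Here $\mathcal E_A$ is the sum, over $j\in A$ with $\sigma_j=\sigma_A$, of
$\frac32\Delta_jz_j^2$ (massive) or $\frac12U_j(z_j)$ (massless), and likewise
for $B$. Neither factor is constant. This proves (\ref{gamma}).

\subsection{Large universes: proof of Theorem~\ref{complete}}

I first show that Hubble friction drives every wave packet to the minimum of
$P$. From there on, a Fourier integral represents it with an error that stays
small for all later $\alpha$.

\emph{Step 1: stability and dissipation.} Take $\alpha\ge\alpha_1$, with
$\alpha_1$ so large that $V\ge a^6P/2$ and $a^3\ge6$. For $\mathcal L\Psi=J$
put $e=|\Psi'|^2+|\nabla\Psi|^2+V|\Psi|^2$ and $q=\Re\bar\Psi\Psi'$. Then
$|q|\le a^{-3}e$, and direct differentiation gives
\begin{align*}
(\partial_\alpha-3)(e+3q)={}&-6|\nabla\Psi|^2-2a^4U|\Psi|^2-9q
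+2\nabla\cdot\Re(\bar\Psi'\nabla\Psi)\\
&+\tfrac32\nabla^2|\Psi|^2+\Re\,(2\bar\Psi'+3\bar\Psi)J .
\end{align*}
Since $U$ is bounded below, the second and third terms are at most $Ca^{-2}e$.
Define
\[
h=a^{-3},\qquad u_0=a^{3/2}\Psi,\qquad u_1=a^{-3/2}\Psi',\qquad
\en\Psi_\alpha^2=a^{-3}\int e\,dx .
\]
This norm controls $\|u_0\|$, $\|u_1\|$ and $\|h\nabla u_0\|$. Integration and
Gronwall's inequality give, for $\alpha\ge\alpha_0\ge\alpha_1$,
\begin{equation}\label{stable}
\en\Psi_\alpha\le C\Big(\en\Psi_{\alpha_0}
+\int_{\alpha_0}^\alpha a^{-3/2}\|J\|\,d\alpha\Big),
\end{equation}
with $C$ independent of $\alpha_0$. For $J=0$ we also obtain
\begin{equation}\label{diss}
\int_{\alpha_1}^\infty\|h\nabla u_0\|^2d\alpha<\infty,\qquad
a^{-3}\int(1+|x|^2)\,e\,dx=O(\alpha).
\end{equation}
For the second bound, multiply the identity by $1+|x|^2$ and use
$4|x||\Psi'||\nabla\Psi|\le6|x|^2|\nabla\Psi|^2+|\Psi'|^2$.

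\emph{Step 2: relaxation.} Until the last paragraph of the proof, let $\Psi$
have compactly supported data. For large $\alpha$ its support lies in
$|x|\le2\alpha$, where $a^{-2}U$ and its derivatives are exponentially small.
``In the mean'' refers to averages over $\alpha\in[\tau,2\tau]$ as
$\tau\to\infty$.

The quantity $M=\Re\langle u_1,h(\phi\cdot\nabla_\phi+n/2)u_0\rangle$ satisfies
the virial identity
\[
M'+3M=-\|h\nabla_\phi u_0\|^2
+\tfrac12\int\phi\cdot\nabla_\phi(P+a^{-2}U)\,|u_0|^2 .
\]
By (\ref{diss}), $|M|\le C\sqrt\alpha\,\|h\nabla u_0\|+Ch$. The mean of $|M|$
is therefore at most $C(\int_\tau^\infty\|h\nabla u_0\|^2)^{1/2}+o(1)$, and the
mean of $M'$ is $O(\tau^{-1/2})$. Since $\phi\cdot\nabla P\ge2(P-1)$,
\begin{equation}\label{relax}
\|h\nabla u_0\|^2+\|(P-1)^{1/2}u_0\|^2\to0\quad\text{in the mean.}
\end{equation}

If $Q$ is self-adjoint and $Q,Q'$ are uniformly bounded, then
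\[
\big(h\Re\langle Qu_0,u_1\rangle\big)'=\langle Qu_1,u_1\rangle
-\Re\langle Qu_0,(-h^2\nabla^2+P+a^{-2}U)u_0\rangle+O(h),
\]
and the left-hand side tends to zero in the mean. The choice $Q=1$ gives
\begin{equation}\label{equi}
\en\Psi_\alpha^2-2\|u_0\|^2\to0\quad\text{in the mean.}
\end{equation}
Next take $Q=Q_1=|\phi|^2/(1+|\phi|^2)$, and then $Q=\zeta Q_2\zeta$, where
$Q_2=-h^2\nabla^2(1-h^2\nabla^2)^{-1}$ and $\zeta(\phi)$ is a compactly
supported cutoff equal to one near $0$. In both cases the second term on the
right tends to zero in the mean. This follows from (\ref{relax}), because
$Q_1P\le C(P-1)$ and $\|Q_2\zeta u_0\|\le\|h\nabla(\zeta u_0)\|$. Also
$|1-\zeta|\le CQ_1^{1/2}$. Hence there is a sequence of times
$\alpha_0\to\infty$ along which
\begin{equation}\label{local}
\|h\nabla u_0\|+\|(P-1)^{1/2}u_0\|+\|Q_1^{1/2}u_1\|+\|Q_2^{1/2}u_1\|\to0 .
\end{equation}

\emph{Step 3: classical trajectories.} From now on $s=\alpha-\alpha_0\ge0$,
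$h=e^{-3\alpha_0}$ and $\beta=e^{-2\alpha_0}$. In Steps 3 and 4, constants are
uniform in $s$ and $\alpha_0$, and $o(1)$ refers to $\alpha_0\to\infty$.
Consider
\[
\partial_sW=e^{3s}E,\qquad E=(|v|^2+P+\beta e^{-2s}U)^{1/2},\qquad
v=e^{-3s}\nabla W,\qquad W|_{s=0}=\eta\cdot x .
\]
The characteristics start at $(x,v)=(x_0,\eta)$ and obey $\dot x=-v/E$ and
$\dot v=-3v+\nabla(P+\beta e^{-2s}U)/2E$. Set $Z=e^{Ds}x$, with
$Y_j=e^{\Delta_js}v_j$ for $j\le n$ and $Y_j=e^sv_j$ for $j>n$. Then
\begin{align*}
\dot Z_j&=\Delta_jZ_j-Y_j/E,&
\dot Y_j&=(\Delta_j-3)Y_j+\mu_jZ_j/E&&(j\le n),\\
\dot Z_j&=-e^{-s}Y_j/E,&
\dot Y_j&=-2Y_j+\beta e^{-s}\partial_jU/2E&&(j>n),
\end{align*}
where $\mu_j=\partial_j(P+\beta e^{-2s}U)/2\phi_j$ is a polynomial in $x$ by
evenness.

Compare this with the linear system obtained by setting $E=1$, $\mu_j=m_j^2$
and $\beta=0$. Its massive blocks have the eigenvalues $0$ and $2\Delta_j-3<0$,
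and $Y_j-\Delta_jZ_j$ decays at the latter rate. Its forward propagator is
uniformly bounded and converges exponentially. For this system
$\partial Z/\partial x_0$ is a bounded diagonal matrix $\Gamma(s)\ge1$, with
entries $(3-\Delta_j-\Delta_je^{-(3-2\Delta_j)s})/(3-2\Delta_j)$.

In the region $|Z_\phi|+|Y|\le C\delta$, $|Z_y|\le4\alpha_0$, the difference
between the two vector fields is at most $(C\delta^3+o(1))e^{-cs}$. Its first
derivatives in $(Z,Y)$ are at most $(C\delta^2+o(1))e^{-cs}$, and all its
derivatives in $(s,Z,Y)$ are $O(e^{-cs})$. Here we use that $Z_y$ enters only
through $\beta U$, which is $o(1)$ with all derivatives.

Fix $\delta$ small and take $\alpha_0$ large. Variation of constants and
Gronwall's inequality, applied to the system and to its derivatives, give the
following for $|\phi_0|,|\eta|\le\delta$ and $|y_0|\le3\alpha_0$.
\begin{itemize}
\item[(i)] The trajectories stay in the region, with
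$Z=\Gamma x_0+O(|\eta|+\delta^3)+o(1)$ and
$\partial Z/\partial x_0=\Gamma+O(\delta^2)+o(1)$.
\item[(ii)] All derivatives of $(Z,Y)$ of positive order in $(s,x_0,\eta)$ are
uniformly bounded.
\item[(iii)] As $s\to\infty$, $(Z,Y)$ converges and $Y_j-\Delta_jZ_j\to0$ for
$j\le n$, exponentially and with all derivatives.
\end{itemize}
By (i), $x_0\mapsto Z$ is uniformly bi-Lipschitz, so no caustic ever forms. Fix
$\delta_1\ll\delta$. For $|\eta|\le\delta_1$, the contraction principle shows
that its image contains the convex set
$\mathcal C=\{|Z_\phi|<\delta/2,\ |Z_y|<3\alpha_0-1\}$. Thus $W$ exists for all
$s\ge0$ and $Z\in\mathcal C$, and $\partial_\eta W=x_0(s,Z,\eta)$.

\emph{Step 4: an approximate solution for all later times.} Let
$\chi=\chi_1(x_0)\chi_2(\eta)$ be a real cutoff with uniformly bounded
derivatives. Take $\chi_1=1$ for $|\phi_0|\le\delta_1/2$, $|y_0|\le2\alpha_0$,
with support in $|\phi_0|<\delta_1$, $|y_0|<2\alpha_0+1$. Take $\chi_2$ even,
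equal to one near $0$, and supported in $|\eta|<\delta_1$. With
$E_0=E|_{s=0}$, put
\[
b(s,Z,\eta)=\chi\,(E_0/E)^{1/2}\det(\partial Z/\partial x_0)^{-1/2}.
\]
This function has uniformly bounded derivatives, and its $Z$-support stays in a
compact subset of $\mathcal C$. For $g\in L^2$, with unitary semiclassical
Fourier transform $\hat g$, define
\[
\Psi^+[g]=a^{-3/2}e^{s\tr D/2}\,\mathcal T_bg,\qquad
\mathcal T_bg=(2\pi h)^{-N/2}\int e^{iW/h}\,b\,\hat g(\eta)\,d\eta .
\]

The operator $\mathcal T_b$ is uniformly bounded from $L^2$ to $L^2(dZ)$.
Indeed, the $\eta$-gradient of $W(Z,\eta)-W(\tilde Z,\eta)$ has size at least
$c|Z-\tilde Z|$, and its further $\eta$-derivatives are $O(|Z-\tilde Z|)$.
Integration by parts bounds the kernel of $\mathcal T_b\mathcal T_b^*$ by
$Ch^{-N}(1+|Z-\tilde Z|/h)^{-N-1}$, and Schur's test applies. The same holds
for any amplitude with this support and bounded derivatives.

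The amplitude $\mathcal A=e^{(\tr D-3)s/2}b$ solves the transport equation,
because $\mathcal A^2\,\partial_sW\det(\partial x/\partial x_0)$ is constant
along characteristics. Therefore
$\mathcal L(e^{iW/h}\mathcal A)=e^{iW/h}(\partial_s^2-\nabla_x^2)\mathcal A$.
Now $\nabla_x=e^{Ds}\nabla_Z$ and
$\partial_s|_x=\partial_s|_Z+DZ\cdot\nabla_Z$, with $DZ$ bounded. With
$\Delta_*=\max_j\Delta_j<3/2$ it follows that
\begin{equation}\label{error}
\int_{\alpha_0}^\infty a^{-3/2}\|\mathcal L\Psi^+[g]\|\,d\alpha
\le Ch\|g\|\int_0^\infty e^{-(3-2\Delta_*)s}ds\le Ch\|g\| .
\end{equation}

Let $\Psi^-[g]=\overline{\Psi^+[\bar g]}$. With $u_0,u_1$ taken at $\alpha_0$,
put
\[
\tilde\Psi=\Psi^+[(u_0-iu_1)/2]+\Psi^-[(u_0+iu_1)/2].
\]
Its rescaled data are $\Op(\chi)u_0$ and $\Op(E_0\chi)u_1+O(h)$, where $\Op$ is
the left semiclassical quantization. By (\ref{local}), the function
\[
u_0-\Op(\chi)u_0=(1-\chi_1)u_0+\chi_1(1-\chi_2(-ih\nabla))u_0
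\]
tends to zero in $L^2$ after application of either $P^{1/2}$ or $h\nabla$. For
the other datum write
\[
E_0\chi=(E_0\chi)|_{\eta=0}+\sum_kb_k(x,\eta)\frac{\eta_k}{\sqrt{1+|\eta|^2}},
\]
where the $b_k$ have uniformly bounded derivatives. Such symbols give uniformly
bounded operators on $L^2$, by the Calder\'on--Vaillancourt theorem
\cite{Zworski}. The sum thus contributes at most $C\|Q_2^{1/2}u_1\|$. On the
support of $u_1$, the first term differs from $1$ by at most
$CQ_1^{1/2}+o(1)$. Hence $\en{\Psi-\tilde\Psi}_{\alpha_0}\to0$, and
(\ref{stable}) and (\ref{error}) give
\begin{equation}\label{close}
\sup_{\alpha\ge\alpha_0}\en{\Psi-\tilde\Psi}_\alpha\to0
\quad\text{along the sequence }\alpha_0\to\infty .
\end{equation}

\emph{Step 5: the limit.} Fix $\alpha_0$ and $\eta$, and put $R=W/h-\Theta$.
Define $v_\Theta=a^{-3}\nabla_x\Theta$, and let $E_\Theta$ be the corresponding
value of $E$. Subtracting (\ref{residual}) from the equation for $W$ gives
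\[
\partial_sR|_Z=\Big(e^{Ds}\frac{v+v_\Theta}{E+E_\Theta}-DZ\Big)\cdot\nabla_ZR
+O(e^{-cs}).
\]
Both $e^{Ds}v$ and $e^{Ds}v_\Theta$ equal $DZ+O(e^{-cs})$, the first by Step~3
and the second by the form of $T$. Also $E,E_\Theta=1+O(e^{-cs})$. So the
bracket and the source are $O(e^{-cs})$ in $C^1$. At large $s$, backward
characteristics of this linear equation that start in a compact subset of
$\mathcal C$ stay in a slightly larger one. Differentiating the equation along
them shows that $\nabla_ZR$ remains bounded. Then $\partial_sR$ is integrable,
and $R$ converges.

The amplitude $b$ converges by (iii). By dominated convergence,
$e^{-i\Theta}\mathcal T_bg$ converges in $L^2(dZ)$. Since $z=e^{D\alpha_0}Z$,
each $\tilde\Psi$ has the form (\ref{asym}).

The leading non-constant term of $\Theta$ is a divergent factor times a
polynomial, whose gradient vanishes only on a null set. Integration by parts
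and density give $\langle e^{i\Theta}f,e^{-i\Theta}\tilde f\rangle\to0$ for all
$f,\tilde f\in L^2$. Together with (\ref{close}), this shows that the profiles
$f_\pm$ of the $\tilde\Psi$ form a Cauchy sequence. Its limit gives
(\ref{asym}) for $\Psi$, and $\|u_0\|^2\to\|f_+\|^2+\|f_-\|^2$.

By (\ref{stable}) and density, these statements and (\ref{equi}) extend to all
wave packets. Finally, choose a wave packet $\Phi$ whose Wronskian with $\Psi$
is non-zero. This Wronskian is at most $C\en\Phi_\alpha\en\Psi_\alpha$ in
modulus, so $\en\Psi_\alpha$ is bounded below. By (\ref{equi}),
$(f_+,f_-)\ne0$. \qed

\subsection{Growth of entropy}

By Theorem~\ref{complete}, (\ref{stable}) and (\ref{diss}), the normalized
state satisfies the hypothesis of Lemma~\ref{entropy} with $\tau=\alpha$.
Normalize $\Psi$ so that $\|f_+\|^2+\|f_-\|^2=1$.

\begin{proof}[Proof of Theorem~\ref{arrow}]
The rescaling $x\mapsto z$ acts separately on $A$ and $B$, so we may work with
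(\ref{asym}). Let $\gamma>0$ and $\lambda=a^\gamma$. Then
$\lambda^{-1}\nabla_A\nabla_B\Theta\to\nabla_A\nabla_B\Theta_{\sigma_*}$
locally in $C^\infty$. The limit has rank $r$ outside the zero set of a
non-zero polynomial. Approximate $f_\pm$ by smooth functions with compact
support outside this null set. Lemma~\ref{osc}, (U) and (L) give
$\lambda^r\lesssim K_\eps\lesssim\lambda^d$. If $\gamma=0$,
Lemma~\ref{osc}(a) with $\lambda=\alpha$ gives $K_\eps\lesssim\alpha^d$. In
both cases (\ref{rates}) follows from Lemma~\ref{entropy}. Formula
(\ref{gamma}) was proved in Appendix~\ref{phase}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
Let $\lambda=a^\gamma$ and $X=z_A^2$. By evenness and (\ref{mixed}),
\[
\Theta=\Theta^A(\alpha,z_A)+\Theta^B(\alpha,z_B)
+\lambda\big(XG(z_B)+R_\lambda(X,z_B)\big),
\]
where $G$ is a non-zero multiple of $\mathcal E_B$ and $R_\lambda\to0$ locally
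in $C^\infty$. I claim that $F(\kappa\lambda)$ converges for each $\kappa>0$.
Since $F^{1/2}$ is 1-Lipschitz in the state, it is enough to prove this for
$u=u_++u_-$, where $u_\pm=e^{\pm i\Theta}f_\pm$ and the $f_\pm$ are smooth with
compact support in $\{z_A\ne0,\ \nabla G\ne0\}$.

On these supports the gradients of $\Theta^A$ and $\Theta^B$ have exact orders
$a^{3-\sigma_A}$ and $a^{3-\sigma_B}$, both much larger than $\lambda$.
Integration by parts shows that the operators $u_+u_-^*$ and $u_+^*u_-$ have
kernels $O(\lambda^{-\infty})$. With $\rho=uu^*$ and $\rho_\pm=u_\pm u_\pm^*$,
we obtain
\[
\tr\rho^k=\tr\rho_+^k+\tr\rho_-^k+O(\lambda^{-\infty}).
\]

Identify $L^2(dz_A)$ with $L^2((0,\infty),dX;\mathbb C^2)$, the two components
being the signs of $z_A$, and remove $\Theta^A$ by a unitary. With
$w=\lambda(X-\tilde X)$, the kernel of $\rho_\pm$ is
\[
\int\exp\Big[\pm iw\Big(G+\frac{R_\lambda(X,z_B)-R_\lambda(\tilde X,z_B)}
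{X-\tilde X}\Big)\Big]f_\pm(X,z_B)f_\pm(\tilde X,z_B)^*\,dz_B .
\]
It converges locally uniformly in $(X,w)$. Since $\nabla G\ne0$, it is bounded
by $C(1+|w|)^{-2}$ for large $\lambda$. In the $k$-fold integral for
$\tr\rho_\pm^k$, use one $X$ and $k-1$ successive differences $w$ as variables.
Dominated convergence shows that $\lambda^{k-1}\tr\rho^k$ converges for every
$k\ge1$.

These are the moments of the measures
$\mu_\lambda=\sum_ip_i\delta_{\lambda p_i}$, which by Lemma~\ref{osc}(b) are
supported in a fixed interval $[0,C]$. So $\mu_\lambda$ converges weakly. For
integers $k$,
\[
F(k)=\inf_{0<t\le C}\Big[\frac{kt}{\lambda}
+\int(1-t/s)_+\,d\mu_\lambda(s)\Big].
\]
The integral converges for each $t>0$ and is non-increasing in $t$. For
$k=\lfloor\kappa\lambda\rfloor$, restricting $t$ to a finite grid of spacing
$\delta$ changes the infimum by at most $\kappa\delta$. This proves the claim.

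The limit $\mathcal F(\kappa)$ for the wave packet is concave and
non-decreasing. Since $K_\eps\asymp\lambda$ by Theorem~\ref{arrow}, it tends to
$0$ as $\kappa\to0$ and to $1$ as $\kappa\to\infty$. It is therefore
continuous, and strictly increasing where it is less than one. Hence
$K_\eps/\lambda\to\mathcal F^{-1}(1-\eps)\in(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{twofield}]
After changing the sign of $x_B$ if necessary, the eigenfields
$\phi_{1,2}=(x_A\pm x_B)/\sqrt2$ satisfy (H) with $\Delta_1<\Delta_2$. Put
\[
X_{A,B}=a^{\Delta_2}x_{A,B},\qquad\ell=a^{\Delta_2-\Delta_1},\qquad
\lambda=a^{3-2\Delta_2}.
\]
By Theorem~\ref{complete}, the normalized state in these variables is
\[
\ell^{-1/2}\sum_\pm e^{\pm i\Theta}
f_\pm\Big(\frac{X_A+X_B}{\sqrt2\,\ell},\frac{X_A-X_B}{\sqrt2}\Big)+o(1).
\]
Approximate $f_\pm$ by functions in $C_c^\infty$. The support then lies in a
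diagonal strip of length $O(\ell)$ and width $O(1)$. Near this strip
$\phi=O(a^{-\Delta_1})$, and $T_1$ is a polynomial whose terms have degree at
least four and coefficients $O(\alpha)$. Therefore
\[
\lambda^{-1}\partial_{X_A}\partial_{X_B}\Theta
=\tfrac12(\partial_{\phi_1}^2-\partial_{\phi_2}^2)T
\longrightarrow\tfrac12(\Delta_1-\Delta_2)\ne0,
\]
uniformly and with all $X$-derivatives.

A translation-invariant partition of unity cuts the state into $O(\ell)$ pieces
on unit squares, with a bounded number in each row and each column. By
Lemma~\ref{osc}(b), each piece has operator norm $O((\ell\lambda)^{-1/2})$, and
so does their sum. By Lemma~\ref{osc}(a), each piece is within
$\eps\ell^{-1/2}$ of a function of rank $O(\lambda/\eps)$. The errors have
bounded overlap and add up to $O(\eps)$. Thus (U) and (L) give
\[
K_\eps\asymp\ell\lambda=a^{3-\Delta_1-\Delta_2}=a^{\nu_++\nu_-},
\]
and Lemma~\ref{entropy} completes the proof.
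\end{proof}

\end{document}
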